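\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}

\title{Nonlinear splitting for Poisson integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compose the flows of finitely many functions, for implicitly defined times, to obtain Hamiltonian Poisson integrators for any function of them. With the $r$-jets of the Hamiltonian at $s$ points, these integrators have order $2s\lceil r/2\rceil$, and no method does better. Their input, a first-order integrator for each coordinate, is equivalent to a bi-realisation. Such an input is unavoidable: no scheme evaluating the Poisson tensor at finitely many points preserves all Poisson structures, and a polynomial Poisson structure on $\R^3$ may admit no differentially algebraic Poisson integrator.
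\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about Poisson integrators, that is, numerical methods for Hamiltonian systems whose steps preserve a given Poisson structure. For a constant Poisson tensor the situation is well understood: the Gauss--Legendre method with $s$ stages is a Poisson map, uses only the gradient of the Hamiltonian at $s$ points, and has order $2s$. For other tensors the classical constructions ask for Darboux coordinates, for a linear bracket, or for a Hamiltonian that is a sum of integrable pieces; see \cite[Ch.~VII]{HLW} and \cite{ZJZT}.

Building on ideas of Ge \cite{Ge}, Cosserat \cite{Cos} gave a construction that applies to all Hamiltonians. His main theorem takes as input a \emph{bi-realisation}, i.e.\ the source and target of the local symplectic groupoid written in cotangent coordinates. From the $k$-jet of the Hamiltonian at one point, it produces an integrator of order $k$ which is \emph{Hamiltonian}: it is the exact flow of a time-dependent Hamiltonian. These integrators are implemented in \cite{CLS} and their long-time stability is studied in \cite{Cos25}. Further ones are obtained in \cite{BLC}, by applying Runge--Kutta methods to the Hamilton--Jacobi equation. All of them need an explicit bi-realisation, which is seldom available. Cabrera, Mart\'in de Diego and Vaquero \cite{CMV}, who describe the general case as an open problem, use instead a truncation of Karasev's realisation \cite{Kar}. This works for every Poisson structure, but preserves it only up to a finite order. We refer to \cite{CIM,MV} for recent developments of this approach.

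Three questions remain: which order can be reached at a given cost, when a bi-realisation is explicit, and whether one can do without it. We answer them as follows.
\begin{enumerate}
\item Let $H=F(f_1,\dots,f_N)$, and suppose that the flow of each $f_i$, or merely a Hamiltonian Poisson integrator of order $1$ for it, is known. For all $r,s\ge1$ we construct a Hamiltonian Poisson integrator for $H$ of order $2s\lceil r/2\rceil$ that uses only the $r$-jets of $F$ at $s$ points (Theorem \ref{thm:main}). In particular $s$ gradients give order $2s$. On every Poisson manifold with $\pi\neq0$, no method, geometric or not, has a higher order with this information (Theorem \ref{thm:barrier}).
\item On an open subset of $\R^n$, and for any notion of ``explicit'' that is stable under composition, differentiation and implicit functions, three properties are equivalent. They are: the $n$ coordinates have explicit Hamiltonian Poisson integrators of order $1$; all explicit Hamiltonians have explicit ones of all orders; there is an explicit bi-realisation (Theorem \ref{thm:equiv}). The bi-realisation is given by a formula.
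\item There is no general exact method. A consistent scheme that evaluates the Poisson tensor and its derivatives at finitely many points cannot preserve all Poisson structures near a given non-zero one (Theorem \ref{thm:blackbox}). Moreover, a polynomial Poisson structure on $\R^3$ may have no Poisson integrator built from elementary functions, primitives of closed forms, individual solutions of differential equations and implicit functions (Theorem \ref{thm:abel}).
\end{enumerate}

Several ingredients are borrowed. Karasev \cite{Kar,KM} obtains a realisation by averaging along the flows of all linear functions; our formula is to his what coordinates of the second kind are to exponential coordinates on a Lie group. Our scheme may be seen as a discretisation of the cotangent paths of \cite{CF}, in the spirit of Galerkin variational integrators \cite{MW,BM}. The order barrier is an adversary argument, as is usual in information-based complexity \cite{Kac}. The use of variational equations along one solution to prove transcendence comes from nonlinear differential Galois theory, see \cite{CW}.

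Section \ref{sec:chains} introduces chains of Hamiltonian isotopies and relates them to bi-realisations. Section \ref{sec:obstructions} contains the three negative results. In Section \ref{sec:optimal} we build the integrators, prove the main theorem and give examples.

Throughout, $(M,\pi)$ is a Poisson manifold, $X_H=\{H,\cdot\}$, and $\Phi^t_H$ is the flow of $X_H$. The symplectic form $\omega_L$ of a leaf $L$ is normalised by $\iota_{X_H}\omega_L=dH|_L$. Families of maps indexed by $t$ are smooth and defined on a neighbourhood of $\{0\}\times M$ in $\R\times M$, which we shrink when needed. Estimates $O(t^k)$ are locally uniform in all other variables. We use the following without recalling it:
\begin{enumerate}
\item symplectic leaves and Weinstein's splitting theorem \cite{CFM};
\item splitting and collocation methods \cite[Ch.~II]{HLW}.
\end{enumerate}

\section{Chains of Hamiltonian isotopies}\label{sec:chains}

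\subsection{Hamiltonian isotopies}

\begin{definition}[after \cite{Cos}]
A \emph{Hamiltonian isotopy} is a pair $(\phi,h)$ made of a family of maps $\phi_t$ and a family of functions $h_t$, the \emph{variation functions}, such that $\phi_0=\Id$ and $\partial_t\phi_t=X_{h_t}\circ\phi_t$. It is a \emph{Hamiltonian Poisson integrator of order $k$ for $H$} if $h_t=H+O(t^k)$.
\end{definition}

Each $\phi_t$ is then a Poisson map preserving all leaves, singular or not, and $\phi_t=\Phi^t_H+O(t^{k+1})$. The flow of $H$, with $h_t=H$, is such an integrator for every $k$.

\begin{lemma}\label{lem:leaf}
Let $\phi$ be a family with $\phi_0=\Id$ that preserves every leaf, and let $E(t,x)=h_t(\phi_t(x))$. Then $(\phi,h)$ is a Hamiltonian isotopy if and only if, for every leaf $L$,
\begin{equation}\label{eq:leaf}
\phi^*\omega_L=\omega_L+dt\wedge dE\qquad\text{on }\R\times L.
\end{equation}
\end{lemma}

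\begin{proof}
On two vectors tangent to $L$, \eqref{eq:leaf} says that $\phi_t$ is symplectic on $L$, which holds for any Hamiltonian isotopy. On a pair $(\partial_t,w)$ with $w\in TL$, it reads $\omega_L(\partial_t\phi_t,D\phi_tw)=dh_t(D\phi_tw)$. This is the equation $\partial_t\phi_t=X_{h_t}\circ\phi_t$ on $L$.
\end{proof}

The next lemma is a variant of the triple jump \cite{Yos}.

\begin{lemma}\label{lem:jump}
From a Hamiltonian Poisson integrator of order $1$ for $f$, one obtains one of any order by finitely many compositions, inversions and rescalings of $t$.
\end{lemma}

\begin{proof}
Let $(\psi,g)$ have order $k\geq 1$, with $g_t=f+t^ku+O(t^{k+1})$. Then $f\circ\psi_t=f+O(t^{k+1})$. The variation functions of $\psi_{at}$, of $\psi_t^{-1}$ and of a composition $\psi'_t\circ\psi_t$ are $ag_{at}$, $-g_t\circ\psi_t$ and $g'_t+g_t\circ(\psi_t')^{-1}$. Hence $\psi_{at}\circ\psi_{bt}^{-1}\circ\psi_{at}$ has variation functions
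\[
(2a-b)f+(2a^{k+1}-b^{k+1})\,t^ku+O(t^{k+1}).
\]
It has order $k+1$ when $b=2^{1/(k+1)}a$ and $2a-b=1$.
\end{proof}

\subsection{Nonlinear splitting}

\begin{definition}
Let $(\psi^k,g^k)$, $1\le k\le m$, be Hamiltonian isotopies. For $x\in M$ and small $\theta\in\R^m$, their \emph{chain} is the sequence
\[
x^{(0)}=x,\qquad x^{(k)}=\psi^k_{\theta_k}\big(x^{(k-1)}\big).
\]
Its \emph{endpoint} is $\Psi_\theta(x)=x^{(m)}$ and its \emph{momenta} are $Q_k(\theta,x)=g^k_{\theta_k}(x^{(k)})$.
\end{definition}

Pull back \eqref{eq:leaf} for $\psi^k$ by the map $(\theta,x)\mapsto(\theta_k,x^{(k-1)})$, and sum over $k$. The sum telescopes, and we obtain for every leaf $L$
\begin{equation}\label{eq:chain}
\Psi^*\omega_L=\omega_L+\sum_{k=1}^m d\theta_k\wedge dQ_k\qquad\text{on }\R^m\times L.
\end{equation}
In a splitting method the times $\theta_k$ are constants. Identity \eqref{eq:chain} tells us how they may depend on the point.

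\begin{proposition}\label{prop:split}
Let $S$ be a smooth function near $Q(0,M)\subset\R^m$, and let $\theta(t,x)$ be the solution, vanishing at $t=0$, of
\begin{equation}\label{eq:theta}
\theta=t\,\nabla S\big(Q(\theta,x)\big).
\end{equation}
Then $\phi_t(x)=\Psi_{\theta(t,x)}(x)$ is a Hamiltonian isotopy, with variation functions given by $h_t(\phi_t(x))=S\big(Q(\theta(t,x),x)\big)$.
\end{proposition}

\begin{proof}
The solution exists by the implicit function theorem, and $\phi_t$ preserves the leaves. Along the solution, $\sum\theta_k\,dQ_k=t\,d(S\circ Q)$, so that $\sum d\theta_k\wedge dQ_k=dt\wedge d(S\circ Q)$. Thus \eqref{eq:chain} pulls back to \eqref{eq:leaf} with $E=S\circ Q$.
\end{proof}

\subsection{Bi-realisations}

We write $(Q,\theta)$ for cotangent coordinates on $T^*M$, with $\omega_{can}=\sum dQ_k\wedge d\theta_k$ and $\iota_{X_u}\omega_{can}=du$. As in \cite{Cos,CLS}, a \emph{bi-realisation} is a pair of maps $\alpha,\beta$ from a neighbourhood of the zero section to $M$, equal to the identity on the zero section, such that $\alpha$ is Poisson, $\beta$ is anti-Poisson, and their fibres are symplectically orthogonal.

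\begin{proposition}\label{prop:bireal}
Let $M\subset\R^n$ be open. Consider the chain of $n$ Hamiltonian Poisson integrators of order $1$ for the coordinates $x_1,\dots,x_n$. Then the formulas
\[
\alpha\big(Q(\theta,x),\theta\big)=x,\qquad \beta\big(Q(\theta,x),\theta\big)=\Psi_\theta(x)
\]
define a bi-realisation of $(M,\pi)$.
\end{proposition}

\begin{proof}
As $Q(0,x)=x$, the pair $(x,\theta)$ is a system of coordinates on $T^*M$ near the zero section, and $\alpha$, $\beta$ restrict to the identity there. We work in these coordinates. Let $\partial_k=\partial/\partial\theta_k$, let $d_x$ be the differential at fixed $\theta$, and take brackets in $M$ at fixed $\theta$. Evaluating \eqref{eq:chain} on $(\partial_k,w)$ with $w\in TL$, and then on $(\partial_k,\partial_l)$, gives
\begin{equation}\label{eq:MC}
\partial_k\Psi_\theta=D\Psi_\theta\,X_{Q_k},\qquad \partial_kQ_l-\partial_lQ_k=\{Q_k,Q_l\}.
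\end{equation}
The second relation yields
\[
\iota_{-\partial_k}\omega_{can}=d_xQ_k+\sum_l\{Q_l,Q_k\}\,d\theta_l,\qquad \iota_{X_{Q_k}-\partial_k}\omega_{can}=d_xQ_k .
\]
Let $u\in C^\infty(M)$ and write $d\alpha^*u=\sum a_k\,d_xQ_k$. The Hamiltonian vector field of $\alpha^*u$ is then $\sum a_k(X_{Q_k}-\partial_k)$. It projects to $X_u$ under $\alpha$ and, by \eqref{eq:MC}, to $0$ under $\beta$. So $\alpha$ is Poisson and the fibres are orthogonal.

Now write $d_x\beta^*u=\sum b_k\,d_xQ_k$. By \eqref{eq:MC}, $\partial_l\beta^*u=\sum_kb_k\{Q_l,Q_k\}$, so the Hamiltonian vector field of $\beta^*u$ is $-\sum b_k\partial_k$. Under $\beta$ it projects to $-D\Psi_\theta X_{u\circ\Psi_\theta}=-X_u$.
\end{proof}

The converse is the case of order $1$ in \cite{Cos}. We include the proof, since we need the variation functions in our conventions.

\begin{proposition}[\cite{Cos}]\label{prop:converse}
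Let $(\alpha,\beta)$ be a bi-realisation of $(M,\pi)$ and $f\in C^\infty(M)$. Set $a_t=\alpha\circ(t\,df)$ and $b_t=\beta\circ(t\,df)$. Then $(b_t\circ a_t^{-1},\,f\circ b_t^{-1})$ is a Hamiltonian Poisson integrator of order $1$ for $f$.
\end{proposition}

\begin{proof}
Let $h_t=f\circ b_t^{-1}$, so that $h_0=f$, and let $\tilde f$ be the pull-back of $f$ by the cotangent projection. The graph $L_t$ of $t\,df$ is the image of the zero section by the flow of $-X_{\tilde f}$. The function $\tilde f-\beta^*h_t$ vanishes on the Lagrangian submanifold $L_t$, so its Hamiltonian vector field is tangent to $L_t$. Hence the flow of $-X_{\beta^*h_t}$ also carries $L_0$ to $L_t$. This vector field is tangent to the fibres of $\alpha$, so its trajectory from $x\in L_0$ is $(\alpha|_{L_t})^{-1}(x)$. It projects to $X_{h_t}$ under $\beta$, which proves the claim.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

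\subsection{An order barrier}

Fix $r,s\ge1$ and set
\[
d=s\lceil r/2\rceil .
\]
The norm $\|\cdot\|$ of a polynomial is the largest modulus of its coefficients.

\begin{lemma}\label{lem:poly}
There are $c,C>0$, depending only on $r$ and $s$, with the following property. For any $s$ points $(q_j,p_j)\in[-1,1]^2$ there is a polynomial $G(q,p)$, of degree and norm at most $C$, whose $r$-jet vanishes at these points, and such that $g=\partial_pG(\cdot,0)$ satisfies
\[
g\ge0,\qquad \deg g\le 2d,\qquad \|g\|\ge c .
\]
\end{lemma}

\begin{proof}
For odd $r$, take $G=p\prod_j(q-q_j)^{r+1}$.

Let $r$ be even. For $0\le l\le s+1$, the polynomials $A_0(q)+pA_1(q)$ with $\deg A_0<l$ and $\deg A_1\le s-l$ form a space of dimension $s+1$. Choose in it an element $A^{(l)}$ of norm $1$ that vanishes at the $s$ points. We have $\|A^{(0)}_1\|=1$ and $A^{(s+1)}_1=0$. If $l$ is the largest index with $\|A^{(l)}_1\|=1$, then $l\le s$ and $\|A_0^{(l+1)}\|=1$. For a suitable sign, $A=A^{(l)}\pm\frac12A^{(l+1)}$ therefore satisfies
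\[
\deg A_0\le l,\qquad \deg A_1\le s-l,\qquad \tfrac12\le\|A_0\|,\|A_1\|\le\tfrac32 .
\]
Take $G=A_1\cdot A^{r+1}$, whose $r$-jet vanishes wherever $A$ does. Then $g=(r+1)A_0^rA_1^2$ is non-negative, and its degree is at most $rl+2(s-l)\le rs=2d$. Its norm is bounded below by compactness.
\end{proof}

\begin{theorem}\label{thm:barrier}
Let $x\in M$ with $\pi(x)\neq0$, and fix a Riemannian distance on $M$. There are a compact subset $\cB$ of a finite-dimensional subspace of $C^\infty(M)$, an element $H_0\in\cB$ and constants $c,t_0>0$ with the following property. For all $0<t<t_0$ and all $z_1,\dots,z_s\in M$, some $H\in\cB$ has the same $r$-jet as $H_0$ at every $z_j$, and
\[
\operatorname{dist}\big(\Phi^t_H(x),\Phi^t_{H_0}(x)\big)\ge c\,t^{2d+1}.
\]
\end{theorem}

\begin{proof}
Take a splitting chart $W$ centred at $x$, with coordinates $q,p,\dots$, such that $X_p=\partial_q$, $X_q=-\partial_p$ and $|q|,|p|\le1$. Let $\chi$ have compact support in $W$ and be equal to $1$ near $x$. Let $\cB$ be the set of the functions $H_G=\chi\cdot(p+G(q,p))$, where $G$ has degree and norm at most the constant $C$ of Lemma \ref{lem:poly}. For small $t$, their trajectories from $x$ stay where $\chi=1$. Below, all constants are positive and independent of $t$ and of the $z_j$.

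Apply the lemma to the coordinates $(q,p)$ of the points $z_j$, using $(0,0)$ when $z_j\notin W$. For $|\epsilon|\le1$, the Hamiltonian $H_{\epsilon G}\in\cB$ has the same $r$-jets as $H_0=\chi p$ at all the $z_j$. Set $E(\epsilon)=q(\Phi^t_{H_{\epsilon G}}(x))-t$. Then $E(0)=0$ and, since $\dot q=1+\epsilon\,\partial_pG$,
\[
E'(0)=\int_0^tg(\sigma)\,d\sigma=t\int_0^1|g(t\sigma)|\,d\sigma\ge c_1t\,\|g(t\,\cdot)\|\ge c_2\,t^{2d+1}.
\]
Here we used the equivalence of norms on polynomials of degree at most $2d$.

The point $\Phi^t_{H_{\epsilon G}}(x)$ is given by the time-$1$ flow of $\chi\cdot(tp+t\epsilon G)$, so it depends smoothly on $(t,t\epsilon,G)$. Hence $|E^{(2d+2)}(\epsilon)|\le C_1t^{2d+2}$, and $E$ differs by at most $C_1t^{2d+2}$ from its Taylor polynomial of degree $2d+1$. By equivalence of norms again,
\[
\max_{|\epsilon|\le1}|E(\epsilon)|\ge c_3|E'(0)|-C_1t^{2d+2}\ge c_4\,t^{2d+1}
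\]
for small $t$.
\end{proof}

Consider a method whose step is determined by the $r$-jets of the Hamiltonian at $s$ points. These points may depend on the Hamiltonian, for instance through implicit equations, and the method may use $\pi$ in any way. Applied to the points it selects for $H_0$, the theorem gives a Hamiltonian $H$ for which it returns the same value. Its error is thus at least $\frac c2t^{2d+1}$ for one of the two. So its order, uniformly on $\cB$, is at most $2d$.

\subsection{Finitely many evaluations of the Poisson tensor}

We now let the Poisson structure vary. If $B$ is a closed $2$-form with compact support and $\epsilon$ is small, the \emph{gauge transform} $\pi_{\epsilon B}$ is the Poisson structure that has the same leaves as $\pi$, with symplectic forms $\omega_L+\epsilon B|_L$ \cite{SW}. It coincides with $\pi$ outside the support of $B$.

In the next statement, $\phi^{\pi'}$ stands for one step of a method, with fixed Hamiltonian and timestep, applied to the structure $\pi'$. The $z_j(x)$ stand for the points at which it evaluates $\pi$ and any number of its derivatives.

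\begin{theorem}\label{thm:blackbox}
Let $U\subset M$ be open. For each $\pi'=\pi_{\epsilon B}$, with $\epsilon$ small enough in terms of $B$, let $\phi^{\pi'}\colon U\to M$ be a local diffeomorphism that preserves $\pi'$. Assume that there are finitely many $C^1$ maps $z_j\colon U\to M$ such that $\phi^{\pi'}(x)=\phi^\pi(x)$ whenever $\pi'=\pi$ near all the points $z_j(x)$. Then $\phi^\pi(x)=x$ at every $x\in U$ where $\pi(x)\neq0$.
\end{theorem}

\begin{proof}
Write $\phi=\phi^\pi$, and suppose that $\phi(x)\ne x$ and $\pi(x)\ne0$. Choose a neighbourhood $W\subset U$ of $x$ with $\phi(W)\cap W=\emptyset$. Choose a small closed $2$-disc $D\subset W$ in the leaf $L$ of $x$, and a smooth map $u\colon M\to\R^2$ with compact support in $W$ that embeds $D$. Let $Z=\bigcup_jz_j(\partial D)$.

The set $u(Z)$ is compact and has measure zero. So there is a $2$-form $b$ on $\R^2$ with non-zero integral, supported in the interior of $u(D)$ and away from $u(Z)\cup\{0\}$. The form $B=u^*b$ is exact, has compact support in $W$, vanishes near $Z$, and satisfies $\int_DB\neq0$.

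Let $\phi^\epsilon$ be the map attached to $\pi_{\epsilon B}$. It agrees with $\phi$ on $\partial D$. Both maps therefore send $D$ into the same leaf $L'$, and $\Sigma_\epsilon=\phi^\epsilon(D)-\phi(D)$ is a $2$-cycle in $L'$. As they preserve $\pi_{\epsilon B}$ and $\pi$ respectively, and as $B$ vanishes near $\phi(D)$,
\[
\int_{\Sigma_\epsilon}\omega_{L'}=\int_{\Sigma_\epsilon}(\omega_{L'}+\epsilon B)=\int_D(\omega_L+\epsilon B)-\int_D\omega_L=\epsilon\int_DB .
\]
The left-hand side lies in the group of periods of $\omega_{L'}$, which is countable. The right-hand side fills an interval, a contradiction.
\end{proof}

A consistent method moves $x$ as soon as $X_H(x)\ne0$ and the timestep is small. The theorem therefore shows that the defect of the general methods of \cite{CMV} cannot be removed by any method of finite cost in this sense. This is so even among symplectic structures on the plane.

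\subsection{Closed formulas}

One might still hope for a closed formula for each given Poisson structure.

\begin{definition}
A class $\cK$ of smooth functions, defined on open subsets of the spaces $\R^k$, is \emph{admissible} if membership is a local property, if $\cK$ contains the polynomials, and if it is stable under composition, partial derivatives and the implicit function theorem. A map is in $\cK$ if its components are. A Hamiltonian isotopy $(\phi,h)$ is in $\cK$ if $\phi$ and $h$ are, as functions of $(t,x)$.
\end{definition}

The smallest example is the class of Nash functions. A much larger one is the class $\cD$ of \emph{differentially algebraic} functions. These are the analytic functions whose partial derivatives of all orders locally generate an algebra of finite transcendence degree over $\R$. On a connected domain it suffices to check this near one point, since polynomial relations persist by analytic continuation.

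If $u\in\cD$ and $y$ is an analytic map, the functions $(\partial^\gamma u)\circ y$ satisfy all the relations satisfied by the $\partial^\gamma u$. So they too generate an algebra of finite transcendence degree. By the chain rule, $\cD$ is admissible, and it contains every solution of a system $\partial_jy=A_j(x,y)$, $1\le j\le k$, with $A_j\in\cD$. In particular $\cD$ contains the elementary, elliptic, Bessel and Painlev\'e functions, and the primitives of closed $1$-forms with coefficients in $\cD$. It need not contain flows, seen as functions of the initial condition.

\begin{lemma}\label{lem:abel}
Fix $x_0\in\R$, and let $\eta(x,y_0)$ be the maximal solution of
\begin{equation}\label{eq:abel}
(1+x^2)\,y'=y^2+xy^3,\qquad y(x_0)=y_0 .
\end{equation}
The function $\eta$ is not in $\cD$ on any non-empty open set.
\end{lemma}

\begin{proof}
The domain of $\eta$ is connected and contains $\R\times\{0\}$. Write $\eta=y_0+\sum_{k\ge2}c_k(x)y_0^k$. If $\eta$ were in $\cD$ somewhere, the $c_k$ would generate an algebra of finite transcendence degree. We show that $c_2,\dots,c_n$ are algebraically independent for every $n\ge3$.

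The $c_k$ are obtained by successive integrations, so they continue analytically along all paths in $\C\setminus\{\pm i\}$. Let $G_n$ be the group of complex $n$-jets $y+c_2y^2+\dots+c_ny^n$ under composition. The values at $x_0$ reached by continuation along loops form a subgroup $\Gamma\subset G_n$. A polynomial relation between the $c_k$ vanishes on $\Gamma$, so it suffices to prove that $\Gamma$ is Zariski dense.

The map $(c_2,c_3-c_2^2)\colon G_n\to\C^2$ is a group morphism, and \eqref{eq:abel} gives
\[
c_2'=\frac1{1+x^2},\qquad (c_3-c_2^2)'=\frac{x}{1+x^2}.
\]
The loops around $\pm i$ are thus sent to $2\pi i\,(\pm\frac1{2i},\frac12)$. These two vectors form a basis of $\C^2$, so the Zariski closure of $\Gamma$ maps onto $\C^2$. Its Lie algebra then contains vector fields $y^2\partial_y+O(y^4)$ and $y^3\partial_y+O(y^4)$. Since $[y^2\partial_y,y^k\partial_y]=(k-2)y^{k+1}\partial_y$, they generate the Lie algebra of the connected group $G_n$.
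\end{proof}

\begin{theorem}\label{thm:abel}
Equip $\R^3$ with the Poisson structure
\[
\{z,x\}=1+x^2,\qquad\{z,y\}=y^2+xy^3,\qquad\{x,y\}=0 .
\]
Let $H$ be a Hamiltonian and $P$ a point with $\partial_zH(P)\neq0$. No family of Poisson maps $\phi_t$, defined near $(0,P)$ and satisfying $\phi_0=\Id$ and $\partial_t\phi_t|_{t=0}=X_H$, is in $\cD$.
\end{theorem}

\begin{proof}
The bivector is $\partial_z\wedge V$, where $V$ is a vector field in $(x,y)$, so it is Poisson. Its leaves are the integral surfaces of $\vartheta=dy-\frac{y^2+xy^3}{1+x^2}\,dx$. Suppose that $\phi\in\cD$. Then $Z_t=\partial_t\phi_t\circ\phi_t^{-1}$ is a Poisson vector field in $\cD$. Set $a_t=\vartheta(Z_t)$.

Assume first that $a_t$ is non-zero at some point $(x_0,y_1,z_0)$, for some $t$. Near this point, take a Casimir $C(x,y)$ with $dC=\partial_yC\,\vartheta\neq0$. The function $Z_t(C)=a_t\,\partial_yC$ is again a Casimir, hence of the form $\kappa(C)$. So $\vartheta/a_t=dC/\kappa(C)$ is closed, and its primitive $E(x,y)$ is in $\cD$. The equation $E(x,\eta)=E(x_0,y_0)$ then shows that $\eta\in\cD$ near $(x_0,y_1)$, contrary to Lemma \ref{lem:abel}.

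Assume now that all the $a_t$ vanish, so that $\phi_t$ preserves the leaves. Let $P=(x_0,y_1,z_0)$, and let $X(t,y_0)$, $Y(t,y_0)$ be the first two components of $\phi_t(x_0,y_0,z_0)$. Then $Y=\eta(X,y_0)$, and $\partial_tX(0,y_1)=(1+x_0^2)\,\partial_zH(P)\ne0$. Solving for $t$ shows once more that $\eta\in\cD$ near $(x_0,y_1)$.
\end{proof}

The theorem does not assume that $\phi$ is Hamiltonian, nor that it preserves the leaves. By Proposition \ref{prop:converse} applied to $f=z$, no open subset of this Poisson manifold has a bi-realisation in $\cD$.

\section{Poisson integrators of optimal order}\label{sec:optimal}

Let $f=(f_1,\dots,f_N)\colon M\to\R^N$, let $F$ be smooth near $f(M)$, and let $H=F\circ f$. We keep the notation $d=s\lceil r/2\rceil$. We assume that a Hamiltonian Poisson integrator of order $1$ is given for each $f_i$. Lemma \ref{lem:jump} turns it, independently of $F$, into one of order $2d$, which we denote by $(\psi^i,g^i)$. In the simplest case $\psi^i$ is the flow of $f_i$ and $g^i=f_i$.

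\subsection{The scheme}\label{sec:scheme}

We need two classical ingredients. The first is the Gauss--Tur\'an quadrature \cite{Tur}. For $\mu=\lceil r/2\rceil$, there are nodes $0<c_1<\dots<c_s<1$ and weights $b_{jl}$ such that
\[
\cI[u]=\sum_{j=1}^s\sum_{l=0}^{2\mu-2}b_{jl}\,u^{(l)}(c_j)
\]
equals $\int_0^1u$ for all polynomials $u$ of degree less than $2\mu s=2d$. For $r\le2$ this is the Gauss quadrature. Let $\cP$ be the space of polynomials in $\tau$ of degree less than $d$. We define $\Lambda\colon C^\infty([0,1])\to\cP$ by
\[
\int_0^1\rho\,\Lambda u\,d\tau=\cI[\rho u]\qquad\text{for all }\rho\in\cP .
\]
It is the identity on $\cP$, and it acts componentwise on vector-valued functions.

The second ingredient is a \emph{splitting of order $2d$}. This is a list of triples $(i_k,w_k,\tau_k)\in\{1,\dots,N\}\times\R^2$, $1\le k\le m$, with the following property. Let $V_1(\sigma),\dots,V_N(\sigma)$ be any time-dependent vector fields on any manifold, and follow successively, for $k=1,\dots,m$, the frozen field $V_{i_k}(t\tau_k)$ during the time $tw_k$. The result agrees up to $O(t^{2d+1})$ with the flow of $\sum V_i(\sigma)$ from $\sigma=0$ to $\sigma=t$. Such lists are obtained by applying a splitting method of order $2d$ \cite{Yos}, \cite[Ch.~II]{HLW} to the $N+1$ autonomous fields $\partial_\sigma,V_1,\dots,V_N$. Testing on $V_i=\sigma^l\partial_z$ gives
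\begin{equation}\label{eq:consistent}
\sum_{k:\,i_k=i}w_k\,\rho(\tau_k)=\int_0^1\rho\,d\tau\qquad\text{for all }\rho\in\cP .
\end{equation}

The unknown of one step from $x\in M$, with timestep $t$, is a polynomial $v\in\cP^N$.
\begin{enumerate}[label=(\alph*)]
\item Run the chain of $\psi^{i_1},\dots,\psi^{i_m}$ from $x$, with the times $\theta_k=t\,w_k\,v_{i_k}(\tau_k)$. Record its momenta $Q_k$.
\item Define $Y\in\cP^N$, which depends linearly on $Q$, by
\[
\int_0^1\rho\,Y_i\,d\tau=\sum_{k:\,i_k=i}w_k\,\rho(\tau_k)\,Q_k\qquad\text{for all }\rho\in\cP .
\]
\item Solve the equation $v=\Lambda(\nabla F\circ Y)$, and return $\phi_t(x)=x^{(m)}$.
\end{enumerate}
At $t=0$ we have $Q_k=f_{i_k}(x)$, and \eqref{eq:consistent} shows that $Y$ is the constant $f(x)$, whatever $v$ is. So for small $t$ the equation in (c) has a unique solution near the constant $\nabla F(f(x))$. It is smooth in $(t,x)$, and fixed-point iteration converges to it. For $r=1$ the equation is simply
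\[
v(c_j)=\nabla F\big(Y(c_j)\big),\qquad 1\le j\le s .
\]

\subsection{Graded functions}

In this subsection $x$ is fixed, $v$ denotes any element of $\cP^N$ depending smoothly on $t$, and $\int$ is the integral over $\tau\in[0,1]$.

\begin{definition}
A smooth function $u(t,\tau)$ is \emph{graded} if, for every $k$, its Taylor coefficient of $t^k$ at $t=0$ is a polynomial in $\tau$ of degree at most $k$. A smooth function $e(t,\tau)$ is \emph{negligible} if $e=O(t^d)$ and $\int(t\tau)^le=O(t^{2d})$ for $0\le l<d$.
\end{definition}

These notions apply componentwise to vectors. Comparing Taylor coefficients gives the following rules, for $u$ graded and $e$ negligible.
\begin{enumerate}[label=(G\arabic*)]
\item A smooth function of graded functions is graded, and so is $\tau\partial_\tau u$.
\item We have $\cI[u]=\int u+O(t^{2d})$.
\item If $\Pi$ is $\Lambda$ or the $L^2$-projection onto $\cP$, then $\Pi u$ is graded and $u-\Pi u=O(t^d)$.
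\item We have $u=\sum_{l<d}a_l(t)(t\tau)^l+O(t^d)$ with smooth $a_l$. The remainder can be omitted if $u$ is $\cP$-valued.
\item We have $\int ue=O(t^{2d})$, and $ue$ is negligible.
\end{enumerate}
The last rule follows from (G4) and (G1).

Given $v$, let $\xi(t,\tau)$ and $y(t,\tau)$ be defined by
\begin{equation}\label{eq:xi}
\partial_\tau\xi=t\sum_iv_i\,X_{f_i}(\xi),\qquad\xi(t,0)=x,\qquad y=f(\xi).
\end{equation}

\begin{lemma}\label{lem:graded}
Let $v$ be graded, and let $x^{(m)}$ and $Y$ be obtained from it by (a) and (b). Then $y$ and $Y$ are graded, $Y-y$ is negligible, and $x^{(m)}=\xi(t,1)+O(t^{2d+1})$.
\end{lemma}

\begin{proof}
By (G4), $v(t,\tau)=\tilde v(t\tau;a(t))$, where $\tilde v(\sigma;a)=\sum_{l<d}a_l\sigma^l$. So $\xi(t,\tau)$ is the value at time $\sigma=t\tau$ of the trajectory of $\sum\tilde v_i(\sigma;a)X_{f_i}$ with $a=a(t)$. Hence $y$ is a smooth function of $(t,t\tau)$, and it is graded.

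We may assume that the $\psi^i$ are the exact flows. Indeed, since $\theta=O(t)$, this changes $x^{(m)}$ by $O(t^{2d+1})$, and $Q$ and $Y$ by $O(t^{2d})$, which does not affect the conclusions. Apply the splitting on $M\times\R^{Nd}$, starting from $(x,0)$, to the fields
\begin{equation}\label{eq:augmented}
V_i(\sigma)=\tilde v_i(\sigma;a)\,X_{f_i}+f_i\sum_{l<d}\sigma^l\frac{\partial}{\partial z_{il}} .
\end{equation}
On $M$ it produces the chain of (a). Since $f_i$ is constant along $X_{f_i}$, the $k$-th substep adds $tw_k(t\tau_k)^lQ_k$ to $z_{i_kl}$. By (b), the final value of $z_{il}$ is $t\int(t\tau)^lY_i$. The exact flow ends at $\xi(t,1)$, with $z_{il}=t\int(t\tau)^ly_i$. The error of the splitting is locally uniform in $a$, so that
\[
x^{(m)}=\xi(t,1)+O(t^{2d+1}),\qquad\int(t\tau)^l(Y-y)=O(t^{2d})\quad\text{for }l<d .
\]
Let $\Pi$ be the $L^2$-projection onto $\cP$. The second estimate shows that the $\cP^N$-valued function $Y-\Pi y$ is $O(t^{d+1})$, hence graded. By (G3), $Y$ is graded and $Y-y=O(t^d)$.
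\end{proof}

\begin{lemma}\label{lem:solution}
The solution $v$ of (c) is graded, and $\nabla F(y)-v$ is negligible.
\end{lemma}

\begin{proof}
We prove by induction on $n\ge0$ that $v=\bar v+O(t^n)$ for some graded $\cP^N$-valued $\bar v$. For $n=0$ take $\bar v=0$. Given $\bar v$, let $\bar Y$ be obtained from it by (a) and (b); it is graded by Lemma \ref{lem:graded}. The times in (a) carry a factor $t$, so $Y=\bar Y+O(t^{n+1})$. Thus $v=\Lambda(\nabla F\circ\bar Y)+O(t^{n+1})$, and the first term is graded by (G1) and (G3). This completes the induction, and $v$ is graded.

Lemma \ref{lem:graded} now applies to $v$, and $u=\nabla F(Y)$ is graded. By (G3), $u-v=u-\Lambda u=O(t^d)$. By the definition of $\Lambda$ and (G2),
\[
\int(t\tau)^l(u-v)=\int(t\tau)^lu-\cI\big[(t\tau)^lu\big]=O(t^{2d})\quad\text{for }l<d .
\]
So $u-v$ is negligible. By (G5), so is $\nabla F(y)-u=\nabla^2F(Y)(y-Y)+O(t^{2d})$.
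\end{proof}

\subsection{Main result and numerical consequences}

\begin{theorem}\label{thm:main}
Let $(M,\pi)$ be a Poisson manifold and $H=F(f_1,\dots,f_N)$. Assume that a Hamiltonian Poisson integrator of order $1$ is given for each $f_i$, and let $r,s\ge1$.
\begin{enumerate}
\item The scheme (a)--(c) is a Hamiltonian Poisson integrator of order $2s\lceil r/2\rceil$ for $H$, with variation functions given by
\[
h_t(\phi_t(x))=\cI[F\circ Y].
\]
A step involves $F$ only through its $r$-jets at the $s$ points $Y(c_j)$.
\item If $f$ is an embedding, the scheme applies to every Hamiltonian $H$ on $M$ and uses only its $r$-jets at $s$ points. If moreover $\pi\ne0$, no method using this information has a higher order, in the sense of Theorem \ref{thm:barrier}.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $S(Q)=\cI[F\circ Y]$, with $Y$ given by (b), and let $v=\Lambda(\nabla F\circ Y)$. For a variation $\delta Q$,
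\[
\delta S=\cI[\nabla F(Y)\cdot\delta Y]=\int v\cdot\delta Y=\sum_kw_k\,v_{i_k}(\tau_k)\,\delta Q_k .
\]
The times of the scheme therefore solve \eqref{eq:theta}. By Proposition \ref{prop:split}, $\phi$ is a Hamiltonian isotopy with the stated variation functions. The polynomial $\Lambda(\nabla F\circ Y)$ involves derivatives of $F$ of order at most $2\mu-1\le r$, taken at the points $Y(c_j)$.

We now compute the order. We have $F(Y)-F(y)=\nabla F(y)\cdot(Y-y)+O(t^{2d})$. So Lemmas \ref{lem:graded} and \ref{lem:solution}, with (G2) and (G5), give
\[
h_t(\phi_t(x))=\int F(y)+O(t^{2d}),\qquad H(\phi_t(x))=F(y(t,1))+O(t^{2d+1}).
\]
By \eqref{eq:xi} and skew-symmetry, $v\cdot\partial_\tau y=t\sum_{i,j}v_iv_j\{f_j,f_i\}(\xi)=0$. An integration by parts then yields
\[
F(y(t,1))-\int F(y)=\int\nabla F(y)\cdot\tau\partial_\tau y=\int\big(\nabla F(y)-v\big)\cdot\tau\partial_\tau y .
\]
The last integrand is the product of a negligible function and a graded one, so the integral is $O(t^{2d})$. Thus the smooth function $(h_t-H)\circ\phi_t$ vanishes to order $2d$ at $t=0$ for every $x$. Hence $h_t=H+O(t^{2d})$, which proves (1).

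For (2), let $\varrho$ be the projection onto $M$ of a tubular neighbourhood of $f(M)$, and take $F=H\circ\varrho$. The $r$-jet of $F$ at a point is determined by the $r$-jet of $H$ at its projection. The scheme depends smoothly on parameters in $H$, so its order is uniform on the set $\cB$ of Theorem \ref{thm:barrier}. That theorem gives the optimality.
\end{proof}

By Proposition \ref{prop:converse}, the hypothesis holds for every $f$ as soon as a bi-realisation is given. The case $s=1$, $r=k$ then gives order $k$ or more from a $k$-jet, as in \cite{Cos}. The case $r=1$ reaches order $2s$ with first derivatives only, by solving for $sN$ unknowns. The next statement shows that the hypothesis of Theorem \ref{thm:main} is also necessary.

\begin{theorem}\label{thm:equiv}
Let $\pi$ be a Poisson structure on an open set $M\subset\R^n$, and let $\cK$ be an admissible class. The following are equivalent:
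\begin{enumerate}[label=(\roman*)]
\item each coordinate $x_i$ has a Hamiltonian Poisson integrator of order $1$ in $\cK$;
\item each $H\in\cK$ has Hamiltonian Poisson integrators of all orders in $\cK$;
\item $(M,\pi)$ has a bi-realisation in $\cK$.
\end{enumerate}
For $\cK=\cD$, these properties fail for some polynomial Poisson structure on $\R^3$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Theorem \ref{thm:main} with $f=\Id$ shows that (i) implies (ii). Propositions \ref{prop:bireal} and \ref{prop:converse} show that (i) and (iii) are equivalent. In these three constructions, and in Lemma \ref{lem:jump}, all maps and variation functions come from the data by polynomial operations, compositions, derivatives and implicit functions. So they stay in $\cK$. The last claim is Theorem \ref{thm:abel}.
\end{proof}

\begin{remark}
When the flows of the $f_i$ are unknown, one can replace them in (a) by any smooth approximations of order $\nu\geq 2d$, and set $Q_k=f_{i_k}(x^{(k)})$. This perturbs the equation in (c), hence $v$ and $\phi_t$, by $O(t^{\nu+1})$. The Poisson tensor and the Casimirs are then preserved up to $O(t^{\nu+1})$, as in \cite{CMV}, and $F$ is still evaluated at only $s$ points, however large $\nu$ is.
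\end{remark}

\subsection{Examples}

In all the examples $f_i=x_i$ and the $\psi^i$ are the exact flows.

\begin{example}[Constant brackets]
If $\pi$ is constant and $r=1$, the scheme is the Gauss--Legendre method. Indeed, for fixed $a$, both the exact flow and the splitting of \eqref{eq:augmented} are polynomial in $t$ of degree at most $2d$, so they coincide. Thus $x^{(m)}=\xi(t,1)$, and $Y$ is the $L^2$-projection of $\xi$, which has degree at most $s$ in $\tau$. The difference $\xi-Y$ is a multiple of the Legendre polynomial of degree $s$, so it vanishes at the nodes. Hence (c) becomes the collocation condition $\partial_\tau\xi=tX_H(\xi)$ at $c_1,\dots,c_s$.
\end{example}

\begin{example}[Log-canonical brackets with affine terms]
Consider a Poisson bracket $\{x_i,x_j\}=a_{ij}x_ix_j+\ell_{ij}(x)$, with $a_{ij}$ constant and $\ell_{ij}$ affine. Along its own flow $x_i$ is constant, so this flow solves an affine system and is given by a matrix exponential. This covers the linear and log-canonical brackets treated in \cite{Cos}. It also covers mixed ones, such as
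\[
\{x,y\}=xy-2z,\qquad\{y,z\}=yz-2x,\qquad\{z,x\}=zx-2y .
\]
For $\ell=0$, Proposition \ref{prop:bireal} gives
\[
\alpha_j=Q_j\exp\Big(-\sum_{i<j}a_{ij}\theta_iQ_i\Big),\qquad\beta_j=Q_j\exp\Big(\sum_{i>j}a_{ij}\theta_iQ_i\Big).
\]
\end{example}

\begin{example}[The Sklyanin bracket \cite{Skl}]
On $\R^4$, set $\{x_0,x_i\}=\lambda_ix_jx_k$ and $\{x_j,x_k\}=x_0x_i$ for the cyclic permutations $(i,j,k)$ of $(1,2,3)$, where $\lambda_1+\lambda_2+\lambda_3=0$. Along the flow of any coordinate, each of the three others has a derivative proportional to the product of the remaining two. This is the Euler top, which is solved by Jacobi elliptic functions and their degenerations. We obtain a bi-realisation, and integrators of optimal order for every Hamiltonian, in terms of these functions.
\end{example}

\begin{example}[Brackets solvable by quadratures]
If each $\{x_i,x_j\}$ depends only on $x_i$ and $x_j$, the flow of a coordinate decouples into scalar autonomous equations. This includes every Poisson structure on the plane. For these brackets, \cite{ZJZT} gives Poisson integrators when $H=\sum H_i(x_i)$. Theorem \ref{thm:main} removes this condition on $H$.
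\end{example}

\section*{Conclusion}

Exact Poisson integration separates into two independent problems. The first concerns only the Poisson structure: one has to integrate the coordinate functions, at order $1$ and in a Hamiltonian way. This is equivalent to finding a bi-realisation, and in general it can be done neither with finitely many evaluations nor with differentially algebraic functions. The second concerns the Hamiltonian. Once the first is solved, preserving the geometry costs no accuracy, since the order $2s\lceil r/2\rceil$ is the best that any method can draw from $r$-jets at $s$ points.

Our optimality statement counts evaluations of the Hamiltonian only. The number $m$ of substeps is that of the chosen splitting and grows with the order. We have not tried to minimise it, and we have not compared running times with those of existing schemes.

\end{document}
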